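\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=magenta,urlcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RS}{\mathscr{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title{An elementary proof of universality for neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Realization space, universality theorem, uniform oriented matroid, neighborly polytope}
\subjclass[2020]{Primary 52B40; Secondary 52C40, 14P10}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Adiprasito and Padrol that realization spaces of neighborly polytopes are universal for open primary basic semialgebraic sets. Mn\"ev's theorem is not assumed. Its uniform case is proved along the way from a single six-point figure, without von Staudt constructions.
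\end{abstract}

\maketitle

\section{Introduction}

Mn\"ev discovered that prescribing the orientations of all triples in a planar point configuration is as expressive as prescribing arbitrary polynomial inequalities. For points in general position, his result reads as follows.

\begin{thm}[Mn\"ev \cite{Mnev}]\label{thm:om}
Let $S$ be a non-empty open primary basic semialgebraic set defined over~$\Z$. Then $S$ is stably equivalent to the realization space of a uniform oriented matroid of rank~$3$.
\end{thm}

Adiprasito and Padrol carried this over to \emph{neighborly} polytopes, the $d$-polytopes in which any $\lfloor d/2\rfloor$ vertices form a face. Their polytopes have even dimension and are therefore simplicial.

\begin{thm}[Adiprasito--Padrol \cite{AP}]\label{thm:main}
Let $S$ be a non-empty open primary basic semialgebraic set defined over~$\Z$. Then, for some $n$, there is a neighborly polytope of dimension $2n-4$ with $2n$ vertices whose realization space is stably equivalent to $S$.
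\end{thm}

Non-emptiness is implicit in \cite{AP}, since every polytope has a realization. The proof given there combines three theorems: Theorem~\ref{thm:om}, Kortenkamp's extension of rank~$3$ configurations to Gale duals of neighborly polytopes \cite{Kortenkamp}, and the rigidity of even-dimensional neighborly polytopes, due to Shemer \cite{Shemer} and Sturmfels \cite{Sturmfels}. Most of the work lies in the first. The established route to it \cite{Mnev}\cite{Shor} (see also \cite{RG95}\cite{Gunzel}) breaks the polynomials into additions and multiplications, arranges for all intermediate values to be totally ordered, and models each operation by a von Staudt construction. The resulting collinearities must then be removed by a scattering argument \cite{JMSW}\cite{GP} without changing the stable equivalence class.

We prove Theorem~\ref{thm:main} without quoting any of these results. The main simplification is to store a number as the \emph{ratio of two adjacent gaps} on a line. Such triples of points can be laid side by side whatever their ratios are, so intermediate values never have to be sorted. Consecutive ratios multiply and consecutive gaps add, so no gadgets for arithmetic are needed. The one remaining operation is a strict comparison of two ratios, and six points in general position perform it. There are thus no collinearities to remove. The passage to polytopes then takes three short lemmas.

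Several ideas are inherited. Reducing to totally ordered variables goes back to Mn\"ev and Shor, and cross ratios and gadgets placed at widely different scales are standard in proofs of universality \cite{RG95}\cite{Gunzel}. The plan of Section~\ref{sec:poly} is that of \cite{AP}. Its doubling construction follows Kortenkamp and its rigidity lemma is a case of Shemer's theorem; there we only supply direct verifications. The contribution of this note is mainly the encoding of Section~\ref{sec:om}. It writes coefficients in unary, so it does not give the polynomial-time reduction of \cite{Shor}, which neither theorem requires.

\section{Universality for uniform oriented matroids}\label{sec:om}

A \emph{primary basic semialgebraic set} over $\Z$ is defined by finitely many polynomial equations and strict inequalities with integer coefficients. If it is open and non-empty, the equations hold identically and can be dropped. \emph{Stable equivalence}, written $\approx$, is generated by rational equivalences (rational homeomorphisms with rational inverse) and stable projections \cite{AP}\cite{RG}. We use only the following kind of stable projection.
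\begin{quote}
Let $T\subset\R^k\times\R^l$ be defined by finitely many strict integer polynomial inequalities, each of them affine in the last $l$ coordinates. If the image $S$ of $T$ in $\R^k$ is a basic semialgebraic set, then $T\to S$ is a stable projection.
\end{quote}
For example, $S\approx S\times\R\approx S\times\R_{>0}$. Denominators of known sign will be cleared without comment. Such a projection has open convex fibers and, by a partition of unity, a continuous section. It is therefore a homotopy equivalence, a point on which the general definition needs care \cite{Verkama}.

A labeled configuration of vectors in $\R^3$ is \emph{uniform} if any three of them are independent. Its \emph{oriented matroid} $M$ records the signs of all $3\times3$ determinants, up to one global sign. The \emph{realization space} $\RS(M)$ consists of all configurations with oriented matroid $M$, modulo $\mathrm{GL}(\R^3)$. We coordinatize it by moving three of the vectors to the standard basis; different choices are rationally equivalent.

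For a real number $q$ strictly between $p$ and $r$, put
\[[p,q,r]=\frac{r-q}{q-p}>0 .\]
Reversing the triple inverts this ratio. The ratio is strictly monotone in each argument: when $p<q<r$, it increases with $p$ and $r$ and decreases with $q$. A \emph{comparison system} consists of the conditions $z_1<\dots<z_N$ and finitely many \emph{comparisons}
\[[p,q,r]<[p',q',r'].\]
Here the six letters stand for variables $z_i$, each triple is increasing or decreasing, and one triple lies entirely to the left of the other.

To turn polynomial inequalities into comparisons we use the polynomials
\[H(t_1,\dots,t_k)=t_1+t_1t_2+\dots+t_1t_2\cdots t_k .\]

\begin{lem}\label{lem:walk}
For every $f\in\Z[x_1,\dots,x_d]$, $d\ge1$, there are non-empty finite sequences $s$ and $s'$ with entries in $\{x_1^{\pm1},\dots,x_d^{\pm1}\}$ such that $(1+x_1)f=H(s)-H(s')$.
\end{lem}

\begin{proof}
Start with $s=s'$, a sequence whose partial products $s_1\cdots s_j$, $j\geq1$, include all monomials of $f$. Inserting the two entries $x_1,x_1^{-1}$ after a position with partial product $m$ adds $(1+x_1)m$ to $H$, and preserves the old partial products. For each term $cm$ of $f$, make $|c|$ such insertions, in $s$ if $c>0$ and in $s'$ if $c<0$.
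\end{proof}

\begin{lem}\label{lem:system}
Every non-empty open primary basic semialgebraic set $S\subset\R^d$ over $\Z$ is stably equivalent to the solution set of a comparison system.
\end{lem}

\begin{proof}
We may assume $d\geq 1$. The set of all $(x,u)\in S\times\R^d$ such that $u$ and $x+u$ have positive coordinates projects stably onto $S$. Taking $u$ and $x+u$ as new coordinates, we may assume that $S$ is cut out of $\R^d_{>0}$ by finitely many inequalities $f(x)>0$.

For each of these, take $s$ and $s'$ from Lemma~\ref{lem:walk}, introduce tuples $t$ and $t'$ of new positive variables of the same lengths, and replace $f(x)>0$ by
\begin{equation}\label{eq:relax}
t_j<s_j(x)\ \text{ for all } j,\qquad s'_j(x)<t'_j\ \text{ for all } j,\qquad H(t')<H(t).
\end{equation}
Call the resulting set $S'$. On positive tuples, $H$ is affine and increasing in each argument. So forgetting $t_j$ is a stable projection, whose image is described by putting $s_j(x)$ for $t_j$ in the last inequality. The same holds for $t'_j$. After all new variables have been forgotten in turn, we are left with $H(s')<H(s)$, that is, with $f(x)>0$. Hence $S'\approx S$.

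Let a \emph{block} of variables $b_0<\dots<b_{k+1}$ encode the $k$-tuple $t$ with $t_j=[b_{j-1},b_j,b_{j+1}]$. Then $t_1\cdots t_j=(b_{j+1}-b_j)/(b_1-b_0)$, and so
\[H(t)=[b_0,b_1,b_{k+1}].\]
Give $x$ and each of the tuples $t$, $t'$ a block of its own, and concatenate the blocks to a sequence $z_1<\dots<z_N$. Every inequality in \eqref{eq:relax} becomes a comparison between triples from two different blocks, with $x_i^{-1}$ represented by a reversed triple. Let $W$ be the solution set of this system.

The first term, the first gap and the $N-2$ ratios of consecutive triples form a rational equivalence from the set of increasing sequences to $\R\times\R_{>0}^{N-1}$. On $W$, the ratios inside the blocks range over $S'$ and the other coordinates are unconstrained. Thus $W\approx S'$.
\end{proof}

Next we make the comparisons independent of one another.

\begin{lem}\label{lem:split}
The solution set of a comparison system is stably equivalent to that of a comparison system in which no variable occurs in two comparisons.
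\end{lem}

\begin{proof}
Let the variable $z$ occur in the comparison $C$. By monotonicity there is a side, determined by the order of the variables, such that moving $z$ to that side makes $C$ harder to satisfy. Insert a new variable $z^*$ into the order, next to $z$ on that side, and substitute it for $z$ in $C$ only. Every solution of the new system restricts to a solution of the old one. Every old solution extends, by taking $z^*$ close to $z$. All conditions on $z^*$ are affine, so forgetting it is a stable projection. Do this once for each occurrence of an original variable.
\end{proof}

We now lift the variables to points $(z_i,y_i)$ in the plane. The \emph{type} of such a configuration consists of the order of the $z_i$, the order of the heights $y_i$, and the orientations of all triples of points. It is \emph{generic} if neither order has ties and no three points are collinear.

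\begin{lem}\label{lem:lift}
Let $W\neq\varnothing$ be the solution set of a comparison system in which no variable occurs in two comparisons. Then $W\approx\RS(M)$ for a uniform oriented matroid $M$ of rank $3$.
\end{lem}

\begin{proof}
Given $z\in W$, we shall choose heights that produce a generic type independent of $z$.

Consider first one comparison $[p,q,r]<[p',q',r']$, and name each point after its abscissa. Put $y_p=y_{p'}=0$ and $y_r=y_{r'}=1$, and place $q$ and $q'$ on the segments $pr$ and $p'r'$. Then
\[y_{q'}=\frac1{1+[p',q',r']}<\frac1{1+[p,q,r]}=y_q .\]
Both segments cross the strip $0\le y\le1$, one to the left of the other, and the line through either segment meets the strip in that segment only. So two points of one segment and one point of the other have a non-zero orientation that does not depend on $z$. For small $\delta>0$, lower $q$ by $\delta$, raise $p'$ and $r'$ by $\delta$, and raise $q'$ by $2\delta$. These orientations persist, and now (see Figure~\ref{fig:six})
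\begin{equation}\label{eq:six}
y_p<y_{p'}<y_{q'}<y_q<y_r<y_{r'},\qquad q\text{ is below }pr,\qquad q'\text{ is above }p'r'.
\end{equation}
The six points thus have a generic type independent of $z$. Conversely, any six points that satisfy \eqref{eq:six}, with abscissas in the prescribed order, obey the comparison:
\begin{equation}\label{eq:chain}
[p,q,r]<[y_p,y_q,y_r]<[y_{p'},y_{q'},y_{r'}]<[p',q',r'].
\end{equation}
Indeed, the outer inequalities would be equalities for collinear triples, and all three follow from the monotonicity of the ratio.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.8]
\foreach \h in {0,0.25,1.22,1.85,3,3.25} \draw[gray,dotted] (-0.7,\h)--(7.2,\h);
\draw (0,0)--(2,3);
\draw (6.5,0.25)--(4,3.25);
\foreach \x/\y in {0/0,1.4/1.85,2/3,6.5/0.25,5.9/1.22,4/3.25}
  \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
\node[left] at (0,0) {$p$};
\node[right] at (1.4,1.85) {$q$};
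\node[left] at (2,3) {$r$};
\node[right] at (6.5,0.25) {$p'$};
\node[right] at (5.9,1.22) {$q'$};
\node[left] at (4,3.25) {$r'$};
\end{tikzpicture}
\caption{Six points that force $[p,q,r]<[p',q',r']$. Either segment may lean either way.}
\label{fig:six}
\end{figure}

The six points of each comparison form a \emph{group}. Each remaining variable forms a group by itself, at height~$0$. Number the groups and raise the $k$-th one by $L^k$, for $L$ large. This changes no type within a group, and heights in different groups are ordered by the numbering. The orientation of three points $i,j,l$ is the sign of
\[y_i(z_l-z_j)+y_j(z_i-z_l)+y_l(z_j-z_i).\]
If they are not all in one group, the highest group involved contains one or two of them. In both cases the leading coefficient in $L$ is a difference of two distinct abscissas, whose sign is prescribed. So the whole configuration has a generic type $\tau$ independent of $z\in W$.

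Let $U\subset\R^{2N}$ be the set of all configurations $(z,y)$ of type $\tau$. By the construction and \eqref{eq:chain}, the image of $U$ under $(z,y)\mapsto z$ is exactly $W$. The inequalities defining $U$ are affine in $y$, so $U\approx W$.

Finally, consider the vectors $(1,0,0)$, $(0,1,0)$ and $(z_i,y_i,1)$ for $1\le i\le N$. Up to fixed signs, their determinants are $1$, the differences $z_j-z_i$ and $y_j-y_i$, and the orientation determinants above. Hence all points of $U$ give the same uniform oriented matroid $M$. Move the first three vectors of a realization of $M$ to the standard basis. The others then read $\lambda_i(z_i,y_i,1)$, $i\ge2$, and the only conditions are that $\lambda_i>0$ and that $(z,y)$, with $(z_1,y_1)=(0,0)$, has type $\tau$. Allowing for translations, $\RS(M)\times\R^2$ is rationally equivalent to $U\times\R_{>0}^{N-1}$.
\end{proof}

Lemmas~\ref{lem:system}, \ref{lem:split} and~\ref{lem:lift} prove Theorem~\ref{thm:om}.

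\section{Universality for neighborly polytopes}\label{sec:poly}

Let $P$ be a $d$-polytope with vertex set $E$. As in \cite{AP}, its \emph{realization space} $\RS(P)$ consists of the configurations in $\R^{d+1}$, labeled by $E$, that generate the extreme rays of a pointed cone with the labeled face lattice of $P$, modulo $\mathrm{GL}(\R^{d+1})$.

All half-spaces below are bounded by planes through the origin. Call a configuration of $2n\geq6$ vectors in $\R^3$ \emph{balanced} if every open half-space contains at least $n-1$ of them. A plane through the origin then contains at most two, so balanced configurations are uniform. We first make an arbitrary uniform configuration balanced by doubling it, as in \cite{Kortenkamp}.

\begin{lem}\label{lem:double}
Let $M$ be a realizable uniform oriented matroid of rank $3$ on $n$ elements. There is a balanced configuration of $2n$ vectors whose oriented matroid $\widetilde M$ satisfies $\RS(\widetilde M)\approx\RS(M)$.
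\end{lem}

\begin{proof}
We use lexicographic extensions \cite[Section~7.2]{BLSWZ}. Let $u_1,u_2,u_3$ be three distinct vectors of a uniform configuration, each taken with a fixed sign, and append $u=u_1+\ep u_2+\ep^2u_3$ for small $\ep>0$. For distinct old vectors $v,v'$, the sign of $\det(v,v',u)$ is the first non-zero sign among the $\det(v,v',u_k)$. So the new oriented matroid is uniform and depends only on the old one. Every realization of the old one therefore extends, and the conditions on the new vector are linear. Thus the two realization spaces are stably equivalent.

Fix a realization $a,v_1,\dots,v_{n-1}$ of $M$. Append in this way first $b=a+\ep v_1+\ep^2v_2$ and then, one at a time,
\[w_i=-v_i-\ep_i a-\ep_i^2 b,\qquad 1\le i\le n-1 .\]
Note that $a$ and $b$ lie strictly on the same side of every plane spanned by two of the $v_i$. We claim that these $2n$ vectors are balanced when the $\ep_i$ are small enough.

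Let $\varphi$ be a linear functional of norm one. Call $i$ \emph{bad} if neither $\varphi(v_i)$ nor $\varphi(w_i)$ is positive. It suffices to show that there are at most as many bad indices as positive numbers among $\varphi(a),\varphi(b)$. If $i$ is bad, apply $\varphi$ to
\[v_i+w_i+\ep_ia+\ep_i^2b=0 .\]
Since $v_i,a,b$ form a basis, $\varphi(a)$ or $\varphi(b)$ is positive. Moreover, $|\varphi(v_i)|\le\ep_i\|a\|+\ep_i^2\|b\|$. For small $\ep_i$ this rules out three bad indices, because any three of the $v_i$ form a basis. If two indices $i,j$ are bad, then $\varphi$ is close to a functional of norm one that vanishes on $v_i$ and $v_j$. So $\varphi(a)$ and $\varphi(b)$ have the same sign, and both are positive.
\end{proof}

The next lemma is the case of Shemer's rigidity theorem \cite{Shemer} that we need, in Gale dual form.

\begin{lem}\label{lem:rigid}
Let $Y$ and $Y'$ be balanced configurations labeled by the same $2n$-element set. Suppose that the same subsets lie in open half-spaces in $Y$ and in $Y'$. Then $Y$ and $Y'$ have the same oriented matroid.
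\end{lem}

\begin{proof}
Call a set $T$ of labels a \emph{tope} if some functional is positive on $T$ and negative on the other vectors. Topes have $n-1$, $n$ or $n+1$ elements, and their complements are topes. By balance, any $n+1$ vectors in an open half-space form a tope. So $Y$ and $Y'$ have the same topes of size $n+1$, and hence of size $n-1$.

Let $T$ be a tope of $Y$ of size $n$. The functionals exhibiting it form the interior of a pointed $3$-dimensional cone, which has at least three facets. Crossing a facet adds one element to $T$ or removes one, a different element for each facet. After replacing $T$ by its complement if necessary, we find $e\neq e'$ outside $T$ such that $T\cup\{e\}$ and $T\cup\{e'\}$ are topes of $Y$, and hence of $Y'$. Join two functionals that exhibit them in $Y'$ by a segment. Each functional on it is positive on $T$ and negative outside $T\cup\{e,e'\}$. By balance, none is non-negative at both $e$ and $e'$. Two disjoint non-empty closed sets cannot cover a segment, so one of these functionals is negative at both. Thus $T$ is a tope of $Y'$. By symmetry, $Y$ and $Y'$ have the same topes.

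Topes determine the oriented matroid. Indeed, on any four vectors, the only sign patterns that no tope induces are the two of their linear dependence. By Cramer's rule, these fix the relative signs of the four determinants. Any two triples are linked by exchanging one element at a time.
\end{proof}

It remains to apply Gale duality (see \cite[Lecture~6]{Ziegler}).

\begin{lem}\label{lem:gale}
Let $\widetilde M$ be the oriented matroid of a balanced configuration of $2n$ vectors. Then $\RS(\widetilde M)\approx\RS(P)$ for a neighborly polytope $P$ of dimension $2n-4$ with $2n$ vertices.
\end{lem}

\begin{proof}
Write configurations as matrices with rows labeled by $E$, where $|E|=2n$. Matrices $Y\in\R^{E\times3}$ and $X\in\R^{E\times(2n-3)}$ of full rank are \emph{Gale dual} if their column spaces are orthogonal complements. This is a bijection between linear equivalence classes, given in coordinates by
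\[Y=\begin{pmatrix}I\\A\end{pmatrix}\quad\longleftrightarrow\quad X=\begin{pmatrix}-A^{\mathsf T}\\I\end{pmatrix}.\]
Call $F\subset E$ a \emph{face} of $X$ if some functional vanishes on the rows in $F$ and is positive on all others. By duality, this means that $Y$ has a non-negative linear dependence with support $E\setminus F$.

We claim that $Y$ is balanced if and only if every $F$ with $|F|\le n-2$ is a face of $X$. If $Y$ is balanced, the vectors outside such an $F$ meet every open half-space. So they span $\R^3$ positively and have a strictly positive dependence. Conversely, suppose that all such sets are faces, and let $\varphi$ be a functional whose positive set $F$ in $Y$ has at most $n-2$ elements. The positive dependence on $E\setminus F$ shows that $\varphi$ vanishes outside $F$. The positive dependence on $E$ then shows that $F=\varnothing$. Hence $\varphi=0$, which proves the claim.

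Now let $Y$ be the given configuration. By the claim, its dual $X$ generates the cone over a neighborly polytope $P$ of dimension $2n-4$ with $2n$ vertices. The oriented matroid determines the sign patterns of all linear dependences, so the dual of every realization of $\widetilde M$ realizes $P$. Conversely, let $X'$ realize $P$. Its dual $Y'$ is balanced by the claim, and its non-negative dependences have the same supports as those of $Y$. By Gordan's theorem, a set of vectors lies in an open half-space exactly when it has no non-zero non-negative dependence. So Lemma~\ref{lem:rigid} applies, and $Y'$ realizes $\widetilde M$. Gale duality is therefore a rational equivalence between $\RS(\widetilde M)$ and $\RS(P)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Theorem~\ref{thm:om}, proved in Section~\ref{sec:om}, gives a uniform oriented matroid $M$ of rank $3$, say on $n$ elements, with $S\approx\RS(M)$. It is realizable because $S\neq\varnothing$. Lemmas~\ref{lem:double} and~\ref{lem:gale} then give a neighborly polytope $P$ of dimension $2n-4$ with $2n$ vertices such that
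\[S\ \approx\ \RS(M)\ \approx\ \RS(\widetilde M)\ \approx\ \RS(P).\qedhere\]
\end{proof}

\end{document}
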